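\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{pf}{Proof}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}
\title{An Extremal Property of the Double Covers of Symplectic Dual Polar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a symmetric association scheme with $d\geqslant5$ classes and two $Q$-polynomial orderings of Suzuki's type~III. Moorhouse and Williford obtained such a scheme $\Sn_{n,q}$, with $d=2n+1$, from the dual polar graph of $Sp(2n,q)$ for each prime power $q\equiv1$ mod~4. We show that these are the extremal examples. The multiplicities of $\X$ determine a real number $q\geqslant5$ such that $m_1+m_d-1\geqslant q^{(d-1)/2}$, with equality only for $\Sn_{n,q}$. Consequently $d\leqslant2\log_5(2m_1-1)+1$, with equality only for $\Sn_{n,5}$. Moreover, for each $\varepsilon>0$, all but finitely many such schemes whose largest nontrivial cosine is at least $\varepsilon$ belong to this family.
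\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

The $P$-polynomial and $Q$-polynomial association schemes were singled out by Delsarte~\cite{D}, and the two theories often run in parallel~\cite{BI,BCN}. For instance, a scheme other than a polygon has at most two polynomial orderings of either kind, and the second ordering is related to the first in one of four ways, called types I--IV. For $Q$-polynomial orderings this is due to Suzuki~\cite{Su98}, with one further case removed by Ma and Wang~\cite{MaW}.

The parallel breaks down in type~III. Suzuki~\cite{Su96} proved that two $P$-polynomial orderings of this type allow at most four classes, and Ma and Wang~\cite[Remark~2]{MaW} recorded the dual question as open. The main theorem of Moorhouse and Williford~\cite[Theorem~7.2]{MW} answers it in the negative. For each prime power $q\equiv1$ mod~4, a double cover of the dual polar graph of $Sp(2n,q)$ carries a $(2n+1)$-class scheme $\Sn_{n,q}$ with two $Q$-polynomial orderings, and these are of type~III. This leaves the problem of how many classes such a scheme can have, and which other schemes occur. Martin and Williford~\cite{MarW} showed that the number $d$ of classes of a $Q$-polynomial scheme is bounded by some function of the first multiplicity $m_1>2$. Gavrilyuk, Vidali and Williford~\cite{GVW} excluded the parameters of $\Sn_{2,q}$ for $q\equiv3$ mod~4.

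We turn the theorem of Moorhouse and Williford into a characterization. To every scheme of type~III with $d\geqslant5$ we attach a real number $q\geqslant5$, and we prove that
\[m_1+m_d-1\geqslant q^{(d-1)/2}.\]
Equality holds precisely when $q$ is a prime power congruent to~1 mod~4 and the scheme is $\Sn_{n,q}$ (Theorem~\ref{main}). No group action, imprimitivity or distance-regularity is assumed. The optimal bound $d\leqslant2\log_5(2m_1-1)+1$ follows. It has no analogue in the other three types, where the cubes, halved cubes and folded cubes have $m_1$ polynomial in~$d$. We then classify, up to finitely many exceptions, the schemes of type~III whose largest nontrivial cosine exceeds any given positive constant: they are all of the form $\Sn_{n,q}$ (Theorem~\ref{finite}). We do not obtain a complete classification of type~III.

Sections~\ref{typeIII} and~\ref{krein} collect identities for the Krein parameters. The key inequality is proved in Section~\ref{inequality}, using the dual adjacency matrices of Terwilliger~\cite{T}. In Section~\ref{cosine} we recover the symplectic geometry in the extremal case. The two theorems are proved in Sections~\ref{classes} and~\ref{large}, and Section~\ref{open} describes what remains open.

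\section{Schemes of type III}\label{typeIII}

Let $\X$ be a symmetric $d$-class scheme on $\Omega$, with relations $R_i$, valencies $k_i$, primitive idempotents $E_j$, eigenspaces $V_j$ and multiplicities $m_j$. We regard $u_j=|\Omega|E_j/m_j$ as a function on $\Omega\times\Omega$, and write $\E$ for averages over $\Omega$. The following facts are standard \cite[Chapter~2]{BCN}. The kernel of $E_j$ with respect to $\E$ is $m_ju_j$, so that
\begin{equation}\label{tri}
\E_{y,z}\,u_i(x,y)u_j(y,z)u_k(z,x)=
\begin{cases}m_i^{-2},&\mbox{if }i=j=k;\\0,&\mbox{otherwise.}\end{cases}
\end{equation}
For fixed $x,y$, the mean of $u_j(x,z)$ over $z\in R_k(y)$ is $u_j(x,y)u_j(R_k)$. Write $[h:u_k]$ for the coefficient of $u_k$ in $h$. Each product $u_iu_j$ is a convex combination of the $u_k$, with
\[m_j[u_iu_j:u_k]=m_k[u_iu_k:u_j],\]
and pointwise products of $V_i$ and $V_j$ lie in the sum of those $V_k$ for which $u_k$ occurs.

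Suppose that $E_0,\ldots,E_d$ is a $Q$-polynomial ordering. Put $\sigma=u_1$, $\sigma'=u_d$, $m=m_1$ and $m'=m_d$. The values of $\sigma$ are the {\em cosines\/}. They are distinct, and we number the relations so that $1=\sigma_0>\sigma_1>\cdots>\sigma_d$. They are also the eigenvalues of the tridiagonal matrix $([\sigma u_j:u_k])$. As $u_d$ is orthogonal to $\prod_{j\ne0,i}(\sigma-\sigma_j)$, the value $\sigma_i'$ of $\sigma'$ on $R_i$ satisfies
\begin{equation}\label{val}
k_i\sigma'_i=-\prod_{j\neq0,i}\frac{1-\sigma_j}{\sigma_i-\sigma_j}\qquad(1\leqslant i\leqslant d).
\end{equation}
In particular $\sigma_i'$ is nonzero and has sign $(-1)^i$.

We say that $\X$ has {\em type III\/} if $m,m'>2$ and interchanging $E_j$ with $E_{d+1-j}$, for every odd $j\leqslant d/2$, gives a second $Q$-polynomial ordering
\[E_0,E_d,E_2,E_{d-2},\ldots,E_3,E_{d-1},E_1.\]
The definition is symmetric in the two orderings. {\em From now on $\X$ has type III and $d\geqslant5$.\/} Call $u_k$ a {\em middle\/} function if $|2k-d-1|\leqslant1$.

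\begin{theorem}[Suzuki~\cite{Su98}]\label{suzuki}
Unless $u_k$ is a middle function, it occurs in neither $\sigma u_k$ nor $\sigma'u_k$.\qed
\end{theorem}

Thus
\begin{equation}\label{squares}
\sigma^2=\tfrac1m+\bigl(1-\tfrac1m\bigr)u_2,\qquad
\sigma'^2=\tfrac1{m'}+\bigl(1-\tfrac1{m'}\bigr)u_2,\qquad \sigma\sigma'=u_{d-1}.
\end{equation}
It follows that for $x\in R_i(y)$, as $z$ ranges over $R_k(y)$,
\begin{equation}\label{var}
\sigma(x,z)\mbox{ has mean }\sigma_i\sigma_k\mbox{ and variance }\frac{(1-\sigma_i^2)(1-\sigma_k^2)}{m-1};
\end{equation}
and likewise for $\sigma'$. Put $\mu=\sqrt{1-1/m}$ and $\mu'=\sqrt{1-1/m'}$, and define
\[\nu=\mu\mu',\qquad \Lambda=\frac{\nu m_{d-1}}{m_2},\qquad \lambda=\frac{\Lambda\mu'}{\mu},\qquad \lambda'=\frac{\Lambda\mu}{\mu'}.\]
Averaging $\sigma^2\sigma'^2$ gives $1/m_{d-1}=1/(mm')+\nu^2/m_2$, that is,
\begin{equation}\label{md}
m_{d-1}=mm'(1-\nu\Lambda).
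\end{equation}
Hence $1-\lambda=(m_{d-1}/m'-1)/(m-1)$, which is positive because $m'/m_{d-1}=[\sigma u_{d-1}:u_d]<1$. Similarly $\lambda'<1$, so $\Lambda<1$. We define
\begin{equation}\label{qdef}
q=\frac{1+\Lambda}{1-\Lambda},\qquad N=\frac{1+\nu}{1-\nu}.
\end{equation}
If $m=m'$, then $N=2m-1$ and $m/m_{d-1}=(q+1)/(N+q)$.

Consider the scheme $\Sn_{n,q}$, where $n\geqslant2$, and put $r=\sqrt q$. By \cite[Theorem~7.2]{MW} its cosines are $\pm r^{-i}$ for $0\leqslant i\leqslant n$, each with valency $q^{i(i+1)/2}\genfrac[]{0pt}1{n}{i}_q$. The eigenvalue of $R_1$ on $V_\ell$ is $(r^{2n+2-\ell}-r^\ell)/(q-1)$, decreased by~1 when $\ell$ is even. The second ordering comes from $r\mapsto-r$, so the scheme has type~III. Averaging $\sigma^2$ and $\sigma^4$ by the $q$-binomial theorem gives
\[m=m'=\frac{q^n+1}2,\qquad \frac m{m_{d-1}}=\frac{q+1}{q^n+q}.\]
So here the number $q$ of \eqref{qdef} is the field order, and $N=q^n$.

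\begin{lemma}\label{q5}
We have $N\leqslant m+m'-1$, with equality only if $m=m'$. If $m\leqslant m'$, then $q\geqslant1+4m'/m\geqslant5$.
\end{lemma}

\begin{pf}
The first claim follows from $\nu\leqslant1-\frac12(\frac1m+\frac1{m'})\leqslant1-\frac2{m+m'}$. For the second, the absolute bound $m_2\leqslant\frac12(m-1)(m+2)$ and \eqref{md} give
\[\frac1\Lambda=\nu+\frac{m_2}{mm'\nu}\leqslant\frac\mu{\mu'}\Bigl(1+\frac m{2m'}\Bigr)\leqslant1+\frac m{2m'}.\tag*{\qed}\]
\end{pf}

\begin{lemma}\label{fourth}
For all $w,y,z\in\Omega$,
\begin{align*}
m_{d-1}\E_x\,\sigma(x,y)\sigma'(x,z)\sigma(x,w)\sigma'(x,w)&=\sigma(w,y)\sigma'(w,z),\\
m_{d-1}\E_x\,\sigma(x,y)\sigma(x,z)\sigma'(x,w)^2&=(1-\lambda)\sigma(y,z)+\lambda\sigma(w,y)\sigma(w,z).
\end{align*}
The second identity also holds with $\sigma,\sigma'$ interchanged and $\lambda'$ in place of $\lambda$.
\end{lemma}

\begin{pf}
As a function of $x$, the product $\sigma(x,y)\sigma'(x,z)$ lies in $V_{d-1}$, and $m_{d-1}\sigma\sigma'$ is the kernel of $E_{d-1}$. The product $\sigma(x,y)\sigma(x,z)$ lies in $V_0+V_2$ and has mean $\sigma(y,z)/m$. Now use \eqref{squares} and \eqref{md}.\qed
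\end{pf}

\section{The Krein parameters}\label{krein}

Let $n=\lfloor d/2\rfloor$. For $1\leqslant j\leqslant n$ put $v_j^0=u_j$ and $v_j^1=u_{d+1-j}$, and put $v_0^0=1$ and $v_0^1=0$. Superscripts are read mod~2. By Theorem~\ref{suzuki}, for $1\leqslant j\leqslant n$ we may write
\begin{equation}\label{ladder}
\sigma v_j^i=f_j^iv_{j-1}^i+(1-f_j^i)v_{j+1}^i,\qquad
\sigma'v_j^i=e_j^iv_{j-1}^{i+1}+(1-e_j^i)v_{j+1}^{i+1},
\end{equation}
where $f_1^1=e_1^0=0$ and all the other coefficients lie in $(0,1)$. For $j=n$, the first equation defines $v_{n+1}^i$ as a convex combination of middle functions. The second then holds because, by \eqref{squares}, the middle parts of $\sigma^2v_{n-1}^{i+1}$ and $\sigma'^2v_{n-1}^{i+1}$ are proportional. We set
\[f_{n+1}^i=[\sigma v_{n+1}^i:v_n^i],\qquad e_{n+1}^i=[\sigma'v_{n+1}^i:v_n^{i+1}].\]

Let $\pi=\mu'/(\mu+\mu')$ and $\pi'=1-\pi$. Then $\pi^2\sigma^2-\pi'^2\sigma'^2$ is constant, $\lambda=\Lambda\pi/\pi'$ and $\lambda'=\Lambda\pi'/\pi$. For $1\leqslant j\leqslant n+1$ define
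\[D_j=\begin{pmatrix}\pi f_j^0&\pi'e_j^0\\ \pi'e_j^1&\pi f_j^1\end{pmatrix},\qquad
U_j=\begin{pmatrix}\pi&\pi'\\ \pi'&\pi\end{pmatrix}-D_j.\]
Let $2F_j$ be the sum of the entries of $D_j$, and put $G_j=1-F_j$ and $\xi_j=F_j/G_j$. For a $2\times2$ matrix $M$, let $M^\#$ be obtained by interchanging the diagonal entries.

\begin{lemma}\label{rankone}
Let $2\leqslant j\leqslant n$. Let $\delta,\delta'$ be the row sums and $f_+,f_-$ the column sums of $D_j$, and put $g_\pm=1-f_\pm$. Then
\begin{gather*}
D_j=\frac1{2F_j}\binom\delta{\delta'}(f_+,\;f_-),\qquad U_j=\frac1{2G_j}\binom{1-\delta}{1-\delta'}(g_+,\;g_-),\\
D_j^\#-D_{j-1}=\frac{F_j-F_{j-1}}{2F_jG_j}\binom{f_-}{f_+}(1-\delta',\;1-\delta),\\
D_{j+1}-D_j^\#=\frac{F_{j+1}-F_j}{2F_jG_j}\binom{g_-}{g_+}(\delta',\;\delta).
\end{gather*}
\end{lemma}

\begin{pf}
Let $S=\diag(1,-1)$. We claim that $D_{k+1}SD_k=U_kSU_{k+1}=0$ for $1\leqslant k\leqslant n$. Use \eqref{ladder} to expand the identities
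\[(\pi^2\sigma^2-\pi'^2\sigma'^2)v=\mathrm{const}\cdot v,\qquad \sigma'(\sigma v)=\sigma(\sigma'v).\]
Take $v=v_{k+1}^i$, and compare coefficients of $v_{k-1}^i$ in the first identity and of $v_{k-1}^{i+1}$ in the second. This gives the diagonal and off-diagonal entries of $D_{k+1}SD_k=0$. Next take $v=v_k^i$. Sum all coefficients except those of $v_k^i,v_{k-2}^i$ in the first identity, and all except those of $v_k^{i+1},v_{k-2}^{i+1}$ in the second. This gives $U_kSU_{k+1}=0$.

So $D_j$ and $U_j$ have rank one, which is the first line. It follows that $MSM^\#=M^\#SM=0$ for $M=D_j$ and $M=U_j$. Hence
\[\Delta=D_j^\#-D_{j-1}=U_{j-1}-U_j^\#\]
satisfies $D_jS\Delta=\Delta SU_j=0$. This determines $\Delta$ up to a scalar, and its entries sum to $2(F_j-F_{j-1})$. The last formula follows in the same way, with the roles of $D$ and $U$ interchanged.\qed
\end{pf}

\begin{lemma}\label{ends}
We have $\xi_1=1/N$ and $\xi_2=q/N$. If $d$ is odd then $\xi_{n+1}\leqslant1$, with equality only if $[\sigma u_{n+1}:u_{n+1}]=0$. If $d$ is even then $\xi_n\xi_{n+1}<1$.
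\end{lemma}

\begin{pf}
First, $2F_1=\pi/m+\pi'/m'=1-\nu$. Next,
\[f_2^0=\frac{m-1}{m_2},\qquad e_2^0=\frac{m'-1}{m_2},\qquad f_2^1=\frac{m'}{m_{d-1}},\qquad e_2^1=\frac m{m_{d-1}}.\]
Therefore, using \eqref{md},
\[2F_2=mm'(1-\nu)\Bigl(\frac\nu{m_2}+\frac1{m_{d-1}}\Bigr)=\frac{(1-\nu)(1+\Lambda)}{1-\nu\Lambda},\qquad
2G_2=\frac{(1+\nu)(1-\Lambda)}{1-\nu\Lambda}.\]
If $d$ is odd then $v_{n+1}^0=v_{n+1}^1=u_{n+1}$. So $f_{n+1}^0+f_{n+1}^1=1-[\sigma u_{n+1}:u_{n+1}]$, and similarly $e_{n+1}^0+e_{n+1}^1\leqslant1$.

If $d$ is even, the middle functions are $v_n^0$ and $v_n^1$, and by \eqref{ladder} both occur in each $v_{n+1}^i$. Hence
\[f_{n+1}^0+f_{n+1}^1<\sum_{i,k}[\sigma v_n^i:v_n^k]=(1-f_n^0)+(1-f_n^1).\]
The same holds for $e$, so $F_{n+1}<G_n$.\qed
\end{pf}

\section{An inequality}\label{inequality}

\begin{lemma}\label{bessel}
Let $2\leqslant j\leqslant n$, $f=f_j^0$ and $e=e_j^0$. For all real $\alpha,\beta,\gamma$,
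\begin{multline*}
(\gamma+f\alpha+e\beta)^2+(1-\lambda)f(1-f)\alpha^2+(1-\lambda')e(1-e)\beta^2\\
\geqslant fe_{j-1}^0(\alpha+\beta+\gamma)^2+(1-f)(1-e_{j+1}^0)\gamma^2.
\end{multline*}
\end{lemma}

\begin{pf}
For a vertex $x$, let $A^*$ and $B^*$ be the diagonal matrices with entries $\sigma(x,\cdot)$ and $\sigma'(x,\cdot)$. For matrices depending on $x$, put
\[\langle T,T'\rangle=\frac{m_{d-1}}{m_j}\,\E_x\tr(TT'^{\top}).\]
Write out the traces, average over $x$ by Lemma~\ref{fourth}, and apply \eqref{tri}. For all $b,c$ this gives
\begin{align*}
\langle E_jA^*E_bB^*,\,E_jB^*E_cA^*\rangle
&=m_bm_c\,\E_{w,y,z}\,u_j(y,z)(\sigma u_b)(y,w)(\sigma'u_c)(w,z)\\
&=[\sigma u_j:u_b]\,[\sigma'u_j:u_c],\\
\|E_jA^*E_bB^*\|^2&=m_b^2\,\E_{w,y,z}\,u_j(y,z)u_b(y,w)u_b(w,z)\\
&\qquad\times\bigl((1-\lambda)\sigma(y,z)+\lambda\sigma(w,y)\sigma(w,z)\bigr)\\
&=(1-\lambda)[\sigma u_j:u_b]+\lambda[\sigma u_j:u_b]^2,\\
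\|E_jA^*B^*E_c\|^2&=[\sigma\sigma'u_j:u_c].
\end{align*}
The second formula has a companion with $A^*$ and $B^*$ interchanged. Now let $u_b=v_{j-1}^0$ and $u_{b'}=v_{j-1}^1$, and consider
\[T=\alpha E_jA^*E_bB^*+\beta E_jB^*E_{b'}A^*+\gamma E_jA^*B^*.\]
Since $A^*B^*=B^*A^*$ and $\sum_cE_c=I$, the formulas above give all the inner products among the three terms. We find that $\|T\|^2$ is the left side of the stated inequality.

On the other hand, $\|T\|^2=\sum_c\|TE_c\|^2$. Recall that $E_kA^*E_c=0$ unless $u_c$ occurs in $\sigma u_k$, and likewise for $B^*$. So by \eqref{ladder},
\[TE_c=\begin{cases}(\alpha+\beta+\gamma)E_jA^*B^*E_c,&\mbox{if }u_c=v_{j-2}^1;\\
\gamma E_jA^*B^*E_c,&\mbox{if }u_c\neq v_{j-2}^1,\,v_j^1.\end{cases}\]
The coefficients $[\sigma\sigma'u_j:u_c]$ total $fe_{j-1}^0$ in the first case and $(1-f)(1-e_{j+1}^0)$ in the second. Discarding the term with $u_c=v_j^1$ proves the lemma.\qed
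\end{pf}

\begin{lemma}\label{growth}
Let $2\leqslant j\leqslant n$.
\begin{itemize}
\item[(i)]We have $\xi_{j+1}>qF_j$.
\item[(ii)]If $\xi_j\leqslant1$ and $\xi_{j+1}<q\xi_j$, then $\xi_{j+1}>q^2\xi_{j-1}$.
\end{itemize}
\end{lemma}

\begin{pf}
We use the identity
\begin{multline}\label{ident}
(\gamma+f\alpha+e\beta)^2+f(1-f)\alpha^2+e(1-e)\beta^2=fe(\alpha+\beta+\gamma)^2\\
+f(1-e)(\alpha+\gamma)^2+e(1-f)(\beta+\gamma)^2+(1-f)(1-e)\gamma^2.
\end{multline}
It turns Lemma~\ref{bessel} into
\begin{multline*}
f(e-e_{j-1}^0)(\alpha+\beta+\gamma)^2+f(1-e)(\alpha+\gamma)^2+e(1-f)(\beta+\gamma)^2\\
+(1-f)(e_{j+1}^0-e)\gamma^2\geqslant\lambda f(1-f)\alpha^2+\lambda'e(1-e)\beta^2.
\end{multline*}
Multiply by $4\pi\pi'F_jG_j/(\delta(1-\delta))$. By Lemma~\ref{rankone}, the six coefficients become
\[f_+f_-\Bigl(1-\frac{F_{j-1}}{F_j}\Bigr),\quad f_+g_-,\quad f_-g_+,\quad g_+g_-\Bigl(1-\frac{G_{j+1}}{G_j}\Bigr),\quad\Lambda f_+g_+,\quad\Lambda f_-g_-.\]
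Put $\phi=f_+f_-/F_j$ and $\psi=g_+g_-/G_j$. Applying \eqref{ident} with $f_+,f_-$ in place of $f,e$, and using $1-\Lambda=2/(q+1)$, we obtain
\begin{multline*}
(\gamma+f_+\alpha+f_-\beta)^2+\tfrac2{q+1}\bigl(f_+g_+\alpha^2+f_-g_-\beta^2\bigr)\\
\geqslant F_{j-1}\phi\,(\alpha+\beta+\gamma)^2+G_{j+1}\psi\,\gamma^2.
\end{multline*}
The left side is positive definite. With respect to the dual form, the functionals $\alpha+\beta+\gamma$ and $\gamma$ have Gram matrix
\[M=\begin{pmatrix}(q+1)/\phi-q&-q\\-q&(q+1)/\psi-q\end{pmatrix}.\]
The inequality says that $\diag\bigl(1/(F_{j-1}\phi),\,1/(G_{j+1}\psi)\bigr)-M$ is positive semidefinite. With $X=1/(q\xi_{j-1})$ and $Y=\xi_{j+1}/q$, this means that
\begin{equation}\label{key}
(X-1+\phi)(Y-1+\psi)\geqslant\phi\psi,\quad\mbox{with both factors positive.}
\end{equation}
Write $f_\pm=F_j\pm\omega$. Then $1-\psi=F_j+\omega^2/G_j=\xi_j(1-\phi)$. So $Y>1-\psi\geqslant F_j$, which is~(i). If $XY\leqslant1$, we may replace $X$ by $1/Y$ in \eqref{key}, and the result simplifies to
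\[(1-\phi)(1-Y)(Y-\xi_j)\geqslant0.\]
This is impossible when $Y<\xi_j\leqslant1$, which proves~(ii).\qed
\end{pf}

\begin{proposition}\label{bound}
We have $\xi_j\leqslant1$ for $j\leqslant n$, and $N\geqslant q^{(d-1)/2}$. If $N=q^{(d-1)/2}$, then $d$ is odd and $\xi_j=q^{j-1-n}$ for $1\leqslant j\leqslant n+1$.
\end{proposition}

\begin{pf}
If $\xi_j>1$, then Lemma~\ref{growth}(i) and $q\geqslant5$ give $\xi_{j+1}>5/2$. Repeating this, we would get $\xi_n,\xi_{n+1}>1$, contrary to Lemma~\ref{ends}. So $\xi_j\leqslant1$ for $j\leqslant n$.

Starting from $\xi_2=q\xi_1$, Lemma~\ref{growth}(ii) now gives $\xi_j\geqslant q^{j-1}/N$ for $j\leqslant n+1$ by induction. By Lemma~\ref{ends}, $N\geqslant q^n$ if $d$ is odd, and $N^2>q^{2n-1}$ if $d$ is even. Finally, if $\xi_{j+1}=q^j/N$, then Lemma~\ref{growth}(ii) forces $\xi_{j+1}\geqslant q\xi_j$, and so $\xi_j=q^{j-1}/N$.\qed
\end{pf}

\section{The largest cosine}\label{cosine}

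\begin{lemma}\label{cos}
If $s=\sigma(y,z)\neq\pm1$ and $s'=\sigma'(y,z)$, then
\[\frac{s^2(1-s'^2)}{1-\lambda'}+\frac{s'^2(1-s^2)}{1-\lambda}\leqslant1-s^2s'^2.\]
In particular, if $m=m'$ then $s^2\leqslant1/q$.
\end{lemma}

\begin{pf}
Write $\sigma_y=\sigma(\cdot,y)$, and so on. The functions
\[a=\sigma_y\sigma'_y,\qquad b=\sigma_z\sigma'_z,\qquad c=\sigma_y\sigma'_z,\qquad c'=\sigma_z\sigma'_y\]
lie in $V_{d-1}$. Use the inner product $m_{d-1}\E$. By Lemma~\ref{fourth}, the functions $a$, $c-s'a$ and $c'-sa$ are orthogonal, with squared norms $1$, $(1-\lambda')(1-s'^2)$ and $(1-\lambda)(1-s^2)$. Their inner products with the unit vector $b$ are $ss'$, $s(1-s'^2)$ and $s'(1-s^2)$. Apply Bessel's inequality.\qed
\end{pf}

In the next two lemmas we assume that $m=m'$ and $\sigma_1=1/r$, where $r=\sqrt q$. Then $\sigma'=\pm\sigma$ vanishes nowhere, and $\sigma_1'=-1/r$.

\begin{lemma}\label{quotient}
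We have $d=2n+1$, and the cosines are $\pm r^{-i}$ for $0\leqslant i\leqslant n$. The antipodal pairs of vertices, adjacent when $|\sigma|=1/r$, form a distance-regular graph $\Gamma$ with $c_i=(q^i-1)/(q-1)$ and $a_i=q^i-1$. Over pairs at distance $i$ we have $|\sigma|=r^{-i}$ and $\sigma'=(-1)^i\sigma$. Moreover $\sigma$ is multiplicative along geodesics of $\Gamma$.
\end{lemma}

\begin{pf}
For $(y,z)\in R_1$, equality holds in the proof of Lemma~\ref{cos}, and it reads $b-a=\frac12(r+r^{-1})(c-c')$. Evaluate this at $x$. If $\sigma'/\sigma$ takes the same value at $(x,y)$ and $(x,z)$, we find $\sigma(x,z)=\pm\sigma(x,y)$. Otherwise $\sigma(x,z)=r^{\pm1}\sigma(x,y)$.

Fix $x,y$ and put $t=\sigma(x,y)^2$. Let $\gamma,\beta,\alpha_+,\alpha_-$ be the proportions of $z\in R_1(y)$ for which the ratio $\sigma(x,z)/\sigma(x,y)$ is $r,1/r,1,-1$ respectively. The means of $\sigma$ and $\sigma'$ in \eqref{var} give $\alpha_+=\alpha_-$ and $q\gamma+\beta=1$, whence $\alpha_++\alpha_-=(q-1)\gamma$. The variance then gives
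\[\gamma=\frac{1/t-1}{2q(m-1)}.\]
So $\gamma$ and $\alpha_-$ are positive whenever $t<1$. Therefore the cosines are the numbers $\pm r^{-i}$ for $i$ in an initial interval, which must be $0\leqslant i\leqslant n$. When $\sigma(x,y)=1/r$ we have $k_1\gamma=1$. Hence $k_1\gamma=(q^i-1)/(q-1)$ when $t=q^{-i}$. The remaining assertions follow from this and the sign of $\sigma'_i$.\qed
\end{pf}

In particular $q=c_2-1$ is an integer. Choosing one vertex from each antipodal pair gives a sign to every edge of $\Gamma$. By Lemma~\ref{quotient}, every induced 4-cycle has positive sign, and the signed graph determines $\X$.

\begin{lemma}\label{geometry}
The number $q$ is a prime power with $q\equiv1$ mod~$4$, and $\Gamma$ is the dual polar graph of $Sp(2n,q)$.
\end{lemma}

\begin{pf}
On $R_1(y)$, the matrices $q\sigma-1$ and $q\sigma'-1$ are positive semidefinite. They equal $(q-1)I-A\pm rC$, where $A$ is the adjacency matrix of the local graph, of valency $q-1$, and $C$ is a signing of $A$. Their product has trace zero, so it vanishes. Hence $((q-1)I-A)^2=qC^2$. At two distinct nonadjacent vertices, the entry of $A^2$ is thus a multiple of $q$ and at most $q-1$, so it is zero. Therefore every edge of $\Gamma$ lies in a unique maximal clique, of size $q+1$. We call these cliques {\em lines\/}.

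On a line, $\sigma$ and $\sigma'$ have the form $I\pm C/r$ with $\tr C^2=q(q+1)$. Both are positive semidefinite, so $C^2=qI$. Thus $C$ is a symmetric conference matrix, and $q\equiv1$ mod~4. The positive semidefinite matrix $\sigma\sigma'=\bigl((-q)^{-d(x,y)}\bigr)$ has entry sum zero on a line $L$. So $\sum_{y\in L}(-q)^{-d(x,y)}=0$ for every $x$, and $L$ has a unique point nearest to $x$. Thus $\Gamma$ is a near polygon.

By Shult and Yanushka~\cite{SY}, any two points at distance~2 lie in a {\em quad\/}, that is, a convex generalized quadrangle, here of order $(q,q)$. Also, the points of a quad nearest to a given $x$ form either a single point (the {\em gate\/}) or an ovoid $O$. In the latter case, $h=(q+1)\one_O-\one$ is an eigenvector of the quad with eigenvalue $-q-1$. It therefore lies in the kernel of the restriction of $\sigma^2=(q^{-d(y,z)})$ to the quad. Since $\sigma^2$ is positive semidefinite, $\sum_yh(y)q^{-d(x,y)}=0$. But this sum is positive, so gates always exist.

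Next we show that any three pairwise disjoint lines $L,L',L''$ of a quad have a common transversal, by a trace argument in the style of Benson~\cite{B}. The perspectivities $L\to L'\to L''\to L$ lift along $R_1$ to a permutation $\varphi$ of the vertices over $L$. It preserves $\sigma$, as 4-cycles are positive. So $\varphi$ is an orthogonal map of finite order on the span of the corresponding unit vectors, whose Gram matrix $I+C/r$ has eigenvalues $0$ and $2$. If there is no common transversal, then multiplicativity along geodesics gives $\sigma(x,x^\varphi)=1/r$ for every $x$ over $L$. Then
\[\tr\varphi=\frac12\sum_{x\in L}\sigma(x,x^\varphi)=\frac{q+1}{2r},\]
which is not an algebraic integer. This is a contradiction.

Hence all lines of a quad are regular, so $q$ is a prime power and the quad is $Q(4,q)$ \cite[1.3.6 and 5.2.1]{PT}. This settles $n=2$. For $n\geqslant3$, a near polygon in which quads and gates exist is a dual polar space~\cite{C}. By the classification of finite polar spaces and the parameters, it has type $B_n(q)$ or $C_n(q)$. For odd $q$, only $C_n(q)$ has quads $Q(4,q)$.\qed
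\end{pf}

\begin{theorem}\label{rigid}
If $m=m'$ then $\sigma_1\leqslant q^{-1/2}$, with equality iff $\X\cong\Sn_{n,q}$.
\end{theorem}

\begin{pf}
Assume equality. It remains to compare our signing $\epsilon$ of $\Gamma$ with the Maslov index $\epsilon_0$ of~\cite{MW}. For both signings, induced 4-cycles are positive, and each line contains triangles of both signs \cite[Lemmas~4.5 and~4.6]{MW}. In particular the signs of triangles are preserved by perspectivities between disjoint lines of a quad.

These perspectivities are induced by linear maps. The resulting group of projectivities of a line is nontrivial and normalized by $PGL(2,q)$, so it contains $PSL(2,q)$. The latter group has two orbits on unordered triples. So $\epsilon\epsilon_0$ is constant on the triangles of each line. The constant is the same for disjoint lines of a quad, and hence, by connectivity, for all lines. A similarity with nonsquare multiplier carries $\epsilon_0$ to $-\epsilon_0$, up to switching \cite[Proposition~4.3(iv)]{MW}. We may therefore assume that $\epsilon\epsilon_0$ is positive on all triangles.

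Fix a vertex $x$. Any two neighbours of $y$ that are closer to $x$ lie in a quad, whose gate is a common neighbour closer still. By induction, $\epsilon\epsilon_0$ has the same sign on all geodesics from $x$ to $y$. An edge whose ends are equidistant from $x$ lies in a triangle with a closer vertex. So $\epsilon\epsilon_0$ can be switched to the constant~1, and $\X\cong\Sn_{n,q}$.\qed
\end{pf}

\section{The number of classes}\label{classes}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\X$ be a scheme of type III with $d\geqslant5$ classes, and define $q$ by
\[\frac{q-1}{q+1}=\frac{m_{d-1}}{m_2}\sqrt{\Bigl(1-\frac1{m_1}\Bigr)\Bigl(1-\frac1{m_d}\Bigr)}.\]
Then $q\geqslant5$, and the following hold.
\begin{itemize}
\item[(i)]We have $m_1+m_d-1\geqslant q^{(d-1)/2}$. Equality holds iff $d=2n+1$, $q$ is a prime power with $q\equiv1$ mod~$4$, and $\X\cong\Sn_{n,q}$.
\item[(ii)]We have $2\min(m_1,m_d)-1\geqslant5^{(d-1)/2}$. Equality holds iff $d=2n+1$ and $\X\cong\Sn_{n,5}$.
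\end{itemize}
\end{theorem}

\begin{pf}
The inequality in (i) follows from Lemma~\ref{q5} and Proposition~\ref{bound}, and $\Sn_{n,q}$ attains it. Suppose that equality holds. Then $d=2n+1$, $m=m'=(q^n+1)/2$ and $\xi_j=q^{j-1-n}$. By Lemma~\ref{ends}, the matrix $M=([\sigma u_j:u_k])$ has zero diagonal.

The numbers $m$, $m_2$ and $m_{d-1}$ determine $D_1$ and $D_2$, and the last formula of Lemma~\ref{rankone} determines $D_3,\ldots,D_{n+1}$. Hence $M=M(q)$, where the entries are rational functions of $q$ that depend only on $n$ and have no pole in $q>1$. The schemes $\Sn_{n,q}$ show that $\det(M(q)^2-q^{-1}I)$ vanishes for infinitely many $q$, so it vanishes identically. The spectrum of $M$ is symmetric about~0, so $q^{-1/2}$ is a cosine of $\X$. By Theorem~\ref{rigid}, $\X\cong\Sn_{n,q}$.

For (ii) we may assume $m\leqslant m'$. From $q\geqslant1+4m'/m$ we get $m+m'-1\leqslant(2m-1)q/5$. So (i) gives
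\[2m-1\geqslant5q^{(d-3)/2}\geqslant5^{(d-1)/2}.\]
Equality forces $q=5$ and equality in~(i).\qed
\end{pf}

\begin{corollary}\label{irrational}
Let $E_0,\ldots,E_d$ be a $Q$-polynomial ordering of any symmetric scheme with $d\geqslant5$ and $m_1>2$. If $E_d$ has an irrational entry, then $d\leqslant2\log_5(2m_1-1)+1$, with equality only for $\Sn_{n,5}$.
\end{corollary}

\begin{pf}
A Galois automorphism moving $E_d$ produces a second $Q$-polynomial ordering. As there are at most two, it permutes the idempotents as an involution. Of the four possibilities in \cite{Su98,MaW}, types I and~II are not involutions and type~IV fixes $E_d$. So the scheme has type~III.\qed
\end{pf}

\section{Schemes with a large cosine}\label{large}

We use the following theorem of Balla, Dr\"axler, Keevash and Sudakov.

\begin{theorem}[\cite{BDKS}]\label{bdks}
For $\beta\in(0,1]$ and $k\geqslant1$ there is a constant $c_{\beta,k}$ such that any set of unit vectors in $\mathbb{R}^M$, with pairwise inner products in $[-1,-\beta]\cup\{\alpha_1,\ldots,\alpha_k\}$, has size at most $c_{\beta,k}M^k$.\qed
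\end{theorem}

In the next three lemmas, $\X$ runs through an infinite sequence of pairwise nonisomorphic schemes of type~III with $d\geqslant5$ and $\sigma_1\geqslant\varepsilon>0$. We pass to subsequences freely, and implied constants may depend on the sequence.

By Theorem~\ref{main}, $d=O(\log\min(m,m'))$. Also $|\Omega|\leqslant(\min(m,m')+1)^d$, so $m,m'\to\infty$. Hence $\pi\to\frac12$, and $|\sigma_i'|=|\sigma_i|+o(1)$ uniformly in~$i$. Applied to $R_1$, Lemma~\ref{cos} shows first that $q=O(1)$, and then that $q\sigma_1^2\leqslant1+o(1)$. Thus $\sigma_1\leqslant\frac12$, and $m\asymp m'$ by Lemma~\ref{q5}.

\begin{lemma}\label{separate}
We have $\sum_i|\sigma_i|=O(1)$, and at most $d/2+O(1)$ cosines have a given sign. For each $\eta>0$, the distances between distinct cosines of absolute value at least $\eta$ are bounded away from zero.
\end{lemma}

\begin{pf}
Let $H$ be the symmetric tridiagonal matrix of multiplication by $\sigma$ in the basis $\sqrt{m_k}u_k$. Its entries lie in $[0,1]$, and its diagonal vanishes except at the middle functions. It therefore has a zero principal submatrix of order $d/2-O(1)$, which gives the statement about signs.

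For $2\leqslant j\leqslant\lceil d/2\rceil$, the entry of $H$ joining $v_{j-1}^i$ and $v_j^i$ is $\sqrt{(1-f_{j-1}^i)f_j^i}$. We claim that it is $\asymp\sqrt{\xi_j}$; the entry $m^{-1/2}$ joining $u_0$ and $u_1$ is $\asymp\sqrt{\xi_1}$. For $j<\lceil d/2\rceil$, Lemma~\ref{growth}(i) gives $\xi_{j+1}\geqslant\frac52\xi_j$ and $F_j\leqslant\frac15$. So $1-f_j^i\asymp1$ and $\sum_jF_j=O(1)$. Let $\rho_jF_j$ be the least entry of $D_j$. The formulas in the proof of Lemma~\ref{ends} give $\rho_2\asymp1$, and the last formula of Lemma~\ref{rankone} gives $\rho_{j+1}\geqslant(1-2F_j)\rho_j$. Hence $f_j^i\asymp e_j^i\asymp\xi_j$, which proves the claim. In particular the entries of $H$ decay geometrically away from the middle, so its trace norm is bounded.

If $d$ is even, the entry joining $u_n$ and $u_{n+1}$ is bounded away from zero. Indeed $m_n\asymp m_{n+1}$, since $m_nf_n^0=m_{n-1}(1-f_{n-1}^0)$ and $m_{n+1}e_n^1=m_{n-1}(1-e_{n-1}^0)$. If that entry tended to zero, the two halves of the eigenvector $(\sqrt{m_k})$ would be orthogonal approximate eigenvectors for the eigenvalue~1. This contradicts $\sigma_1\leqslant\frac12$.

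Now index the rows of $H$ from the middle. Along a subsequence, $H$ converges in norm to a compact operator on $\ell^2(\mathbb{Z})$. By the estimates above, the limit is the direct sum of an irreducible tridiagonal operator and a zero operator. Its nonzero eigenvalues are simple, because the Wronskian of two $\ell^2$ eigenvectors is both constant and summable. The separation follows.\qed
\end{pf}

By \eqref{val} and Lemma~\ref{separate}, for any $\theta\asymp1$,
\begin{equation}\label{kest}
k_1\asymp\sigma_1^{-d},\qquad\mbox{and}\qquad \theta^{-d}=O(k_i)\quad\mbox{whenever }|\sigma_i|\leqslant\theta.
\end{equation}
By \eqref{var}, the product of two cosines is within $(m-1)^{-1/2}$ of a cosine. Iterating, $\sigma_1^j\sigma_i$ is within $2(m-1)^{-1/2}$ of a cosine for every~$j$. So $d\to\infty$. We may assume that $\sigma_i$ and $\sigma_{d-i}$ converge for each fixed~$i$. We call their nonzero limits the {\em limit cosines\/}, and put $s=\lim\sigma_1$.

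Fix a vertex $y$. Let $P$ and $P'$ be the restrictions of $\sigma-\sigma_1^2$ and $\sigma'-\sigma_1'^2$ to $R_1(y)$. They are positive semidefinite, of ranks at most $m-1$ and $m'-1$.

\begin{lemma}\label{support}
We have $k_1\asymp m$ and $\sigma_2\to s^2$. The only relations that can occur within $R_1(y)$ are $R_0$, $R_1$, $R_2$ and one relation $\widetilde R$ whose cosine tends to $-s$.
\end{lemma}

\begin{pf}
Suppose that $\ell$ limit cosines have the same sign, and that no quotient of two of them is a power of~$s$. Multiplying by powers of $\sigma_1$ produces
\[\frac{\ell\log m}{2\log(1/\sigma_1)}-O(1)\]
distinct cosines of that sign. By Lemma~\ref{separate} and \eqref{kest},
\begin{equation}\label{lower}
m^\ell=O(k_1).
\end{equation}

Let $L\geqslant1$ be the number of limit cosines in $(s^2,s]$. Then $\sigma_{L+1}\to s^2$, and $\sigma_{L+2}$ has a smaller limit. A multiple of $P+P'$ is the Gram matrix of $k_1$ unit vectors in $\mathbb{R}^{m+m'}$. Since $\sigma_i'=(-1)^i|\sigma_i|+o(1)$, its entry on $R_i$ is negative and bounded away from zero, unless $i$ is even and $i\leqslant L+1$. So Theorem~\ref{bdks} gives $k_1=O(m^{\lfloor(L+1)/2\rfloor})$. Comparing with \eqref{lower} for $\ell=L$, we find $L=1$ and $k_1\asymp m$.

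Now \eqref{lower} shows that every positive limit cosine is a power of~$s$. So $\sigma_i=\sigma_1^i+O(m^{-1/2})$ for each fixed~$i$. Suppose that $\sigma_k$ is negative and bounded away from zero. By \eqref{var} and Chebyshev's inequality, there is a relation on which $\sigma$ and $\sigma'$ are within $O(m^{-1/2})$ of $\sigma_k^2$ and $\sigma_k'^2$. Its index is even, so $\sigma_k=-\sigma_1^i+O(m^{-1/2})$ for some~$i$.

Thus every cosine not tending to $\pm1$ or $\pm s$ has absolute value at most $\sigma_1^2+O(m^{-1/2})$. Since $d=O(\log m)$, its valency satisfies $k_1^2=O(k_i)$ by \eqref{kest}. The proportion of pairs from $R_1(y)$ lying in $R_i$ is $p_{11}^ik_i/k_1^2$. For $i\neq2$ this is $O(1/m)$, by \eqref{var}. So for such cosines with $i\neq2$, the integer $p_{11}^i$ is zero. Finally, $\sigma\geqslant2\sigma_1^2-1$ on $R_1(y)$, which excludes a cosine tending to~$-1$.\qed
\end{pf}

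Let $A_+$ and $A_-$ be the adjacency matrices of $R_1$ and $\widetilde R$ on $R_1(y)$, with valencies $a_+$ and $a_-$, and put $a=a_++a_-$. By \eqref{var}, $a=O(k_1/m)=O(1)$.

\begin{lemma}\label{equalm}
Eventually $m=m'$, $a_+=a_->0$, and $\widetilde R$ has odd index.
\end{lemma}

\begin{pf}
By \eqref{var}, $P\one=0$ and $\tr P^2=(\tr P)^2/(m-1)$. So $P$ has rank $m-1$, and $P^2=\theta P$ with $\theta\asymp1$. The same holds for $P'$, with $m'$ and $\theta'$. Since $\sigma\sigma'=u_{d-1}$ has mean $\sigma_1^2\sigma_1'^2$ on $R_1(y)$, we also have $\tr PP'=0$. Hence $PP'=0$.

We may assume that $a_\pm$ and the parity of the index of $\widetilde R$ are constant, and that $\theta\to\theta_\infty$ and $\theta'\to\theta'_\infty$. Let $B$ and $B'$ be obtained from $P$ and $P'$ by replacing each entry by its limit. Thus
\[B=(1-s^2)I+(s-s^2)A_+-(s+s^2)A_-.\]
As $P\one=0$, the entries of $P$ on $R_2$ are $O(1/k_1)$, and likewise for $P'$. So the entries of $B^2-\theta_\infty B$, $B'^2-\theta'_\infty B'$ and $BB'$ tend to zero. They lie in a fixed finite set, so these three matrices eventually vanish.

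Suppose that $A_-=0$ or that $\widetilde R$ has even index. Then $B-B'=2sA_+$, so $B$ is a multiple of the projection onto the only positive eigenspace of the regular graph $A_+$. Hence $B$ is constant on each component of this graph, contrary to $1-s^2\neq s-s^2$.

So $a_->0$, the index is odd, and $B+B'=2(1-s^2)I-2s^2(A_++A_-)$. The diagonal of $BB'=0$ gives $as^2=1-s^2$. Therefore $(B+B')\one=0$, and so $B\one=B'\one=0$ by semidefiniteness. This gives $a_+=a_-$. Consequently $\tr B=\tr B'$ and $\tr B^2=\tr B'^2$, so $B$ and $B'$ have equal rank.

Finally, $P-B$ is the sum of a matrix of norm $o(1)$ and a multiple of the all-ones matrix. Since $(P-B)\one=0$, we get $\|P-B\|\to0$. So $B$ has rank $m-1$, and likewise $B'$ has rank $m'-1$.\qed
\end{pf}

\begin{theorem}\label{finite}
For each $\varepsilon>0$, all but finitely many schemes of type III with $d\geqslant5$ and $\sigma_1\geqslant\varepsilon$ are isomorphic to some $\Sn_{n,q}$.
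\end{theorem}

\begin{pf}
Otherwise, apply the preceding lemmas to a sequence of exceptions. Eventually $m=m'$, so that $\sigma'=\pm\sigma$. Put $t=\sigma_1^2$. From $(P-P')\one=0$ and $a_+=a_-$, the cosine of $\widetilde R$ is exactly $-\sigma_1$. Let $w=\sigma_2-t$ and $b=k_1-1-a$. The row sums of $P$ and the diagonal of $PP'$ give
\[(1-t-at)+bw=0,\qquad(1-t)(1-t-at)+bw^2=0.\]
Since $b>0$ and $w\neq1-t$, we get $w=0$ and $a=(1-t)/t$. So the squares of the entries in a row of $P$ sum to $2(1-t)$, and their cubes sum to $(1-t)(1-5t)$. By \eqref{var}, the first of these gives $k_1(1-t)=2(m-1)$.

By Theorem~\ref{suzuki}, $\sigma^3=\kappa u_1+(1-\kappa)u_3$, where $\kappa=m/m_{d-1}=(q+1)/(2m-1+q)$. The mean of $\sigma^3$ along a row is therefore
\[\kappa t+\frac{t(t-\kappa)^2}{1-\kappa}=t^3+\frac{(q+1)t(1-t)^2}{2(m-1)}.\]
Together with \eqref{var}, this shows that the cubes in a row of $P$ sum to
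\[k_1\,\frac{(q-5)t(1-t)^2}{2(m-1)}=(q-5)t(1-t).\]
Hence $1-5t=(q-5)t$, that is, $t=1/q$. By Theorem~\ref{rigid}, $\X\cong\Sn_{n,q}$, a contradiction.\qed
\end{pf}

\section{Hypothetical further examples}\label{open}

It is natural to ask whether every scheme of type~III with $d\geqslant5$, or at least with $d$ large, is some $\Sn_{n,q}$. We have not been able to decide this. By Theorems~\ref{main} and~\ref{finite}, any other example satisfies both multiplicity bounds strictly, and any infinite family of other examples has $\sigma_1\to0$. Excluding these may well require arithmetic arguments. For instance, our inequalities allow the 5-class parameter set with $q=5$, cosines $\pm1$, $\pm5^{-3/2}$, $\pm5^{-2}$ and multiplicities
\[1,\quad373,\quad69750,\quad115630,\quad46625,\quad373.\]
We do not know whether such a scheme exists. We have also not treated schemes with an irrational splitting field in which $E_d$ is rational; their two orderings are of type~IV.

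\end{document}
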